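\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rk}{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{H^{\mathrm{bulk}}}
\newcommand{\Ie}{\mathcal I_{\mathrm{edge}}}
\newcommand{\Ib}{\mathcal I_{\mathrm{bulk}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the near quantization of bulk and edge indices\\ in finite open chiral chains}
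\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Jezequel, Tauber and Delplace that the regularized bulk and edge indices of a finite open chiral chain are close to an integer. Up to an integer, the edge index equals the trace of a product of two orthogonal projections. This bounds its distance to $\Z$ by a sum with one term per eigenstate. The terms of high energy are damped by the regularization, and those of low energy are small because the corresponding states live at the edges. No decay estimate on a function of the Hamiltonian is needed. The assumptions are unchanged and the constants are explicit. The bound holds for every value of the regularization parameter, and a suitable choice improves the error from $e^{-c\sqrt L}$ to $e^{-cL}$ for a chain of length $L$.
\end{abstract}

\section{Introduction}

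A gapped chain with chiral symmetry, such as the Su-Schrieffer-Heeger (SSH) model \cite{SSH}, carries an integer bulk invariant. By the bulk-edge correspondence, this integer is also the signed number of zero modes of the half-infinite chain, even in the presence of disorder \cite{PSB,GrafShapiro}. A finite sample has two ends, whose modes have opposite total chirality and in general hybridize. The infinite-volume formulas therefore have to be modified before they can be used on it.

Several modifications are available, among them real-space winding numbers \cite{MHSP}, whose finite-size effects are studied in \cite{Jin}, and the spectral localizer \cite{LSB}, which has recently been given an elementary treatment \cite{BSW}. We are concerned with the one proposed by Jezequel, Tauber and Delplace \cite{JTD} and later placed in a phase-space framework \cite{JD}. It replaces the sign of the Hamiltonian $H$ by $\tanh(H/\delta)$ in the switch-function formula of \cite{GrafShapiro}. The main theorem of \cite{JTD} states that, for $\delta$ of order $L^{-1/2}$, the resulting indices are within $e^{-c\sqrt L}$ of an integer, up to a polynomial factor. The proof given there is the only one we know of. It combines Lieb-Robinson bounds with Fourier analysis to control the matrix elements of functions of $H$, compares these functions with their bulk counterparts, converts the results into trace-norm estimates, and finally shows that a regularized determinant is close to~$1$.

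In this paper we prove the same theorem without any of these steps. The main observation is that, with $C$ the chiral operator,
\[
P=\frac{1-C}{2}+\big(C+\sinh(H/\delta)\big)^{-1}
\]
is an orthogonal projection, and that its trace over the left half of the chain equals the edge index plus an integer. The error is then controlled by a single Hilbert-Schmidt norm, which can be computed in an eigenbasis of $H$. Locality and the bulk gap are only used afterwards, on one eigenvector at a time.

The tools are classical. The matrix $P$ is a graph projection, a familiar object in index theory, see e.g.\ \cite{ENN}. Rounding the eigenvalues of an almost idempotent matrix is a standard way to obtain nearly quantized traces, see e.g.\ \cite{HastingsLoring}. Eigenvectors are localized by the exponential weights of Combes-Thomas and Agmon \cite{CombesThomas,Agmon}. From \cite{JTD} we take the setting, the equality of the two indices, and the idea that the error is small because the middle of the chain is far from its edges. What we add is the use of the graph projection of $\sinh(H/\delta)$ and the inequality that it yields, Proposition~\ref{prop:matrix}.

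Section~\ref{sec:setting} contains the setting, the theorem and a solvable example. In Section~\ref{sec:main} the theorem is deduced from two propositions, which are proved in Section~\ref{sec:remaining}.

\section{Setting and main results}\label{sec:setting}

\subsection{The open chiral chain}

Let $L\geq2$ and $\HH_L=\ell^2(\llbracket0,L-1\rrbracket)\otimes\mathbb C^2$, with internal states labeled $A$ and $B$. The chiral operator $C$ equals $+1$ on the $A$ states and $-1$ on the $B$ states. Let $\Hb$ be a self-adjoint operator on $\ell^2(\Z)\otimes\mathbb C^2$, with $2\times2$ blocks $\Hb_{x,y}$, and let $\iota:\HH_L\to\ell^2(\Z)\otimes\mathbb C^2$ be the extension by zero. The Hamiltonian of the open chain is
\[
H=\iota^*\Hb\iota ,
\]
and it is called chiral if $HC+CH=0$. Our two assumptions are those of \cite{JTD}.

\begin{hyp}[Short range]\label{hyp:range}
For some $d>0$ and $K_d>0$,
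\[
\sup_{x\in\Z}\sum_{y\in\Z}\|\Hb_{x,y}\|\,e^{|x-y|/d}\leq K_d .
\]
\end{hyp}

\begin{hyp}[Bulk gap]\label{hyp:gap}
For some $\Delta>0$, $\Spec(\Hb)\cap(-\Delta,\Delta)=\emptyset$.
\end{hyp}

\subsection{Bulk and edge indices}

Fix a site $m\in\llbracket1,L-1\rrbracket$, and let $\theta(x)=1$ for $x<m$ and $\theta(x)=0$ for $x\geq m$. We use the same letter for a function of $x$ and for the operator of multiplication by it, on the finite or the infinite chain. The distance from the step to the nearest end is
\[
\ell=\min(m,L-m).
\]
In \cite{JTD} the step is in the middle of the chain, so that $\ell=\lfloor L/2\rfloor\geq L/3$.

\begin{Definition}[\cite{JTD}]
For $\delta>0$ let $S=\tanh(H/\delta)$. The two indices are
\[
\Ib=\frac12\Tr\big(CS[\theta,S]\big),\qquad \Ie=\Tr\big(C\theta(1-S^2)\big).
\]
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $H$ be chiral and let $\Hb$ satisfy Assumptions~\ref{hyp:range} and~\ref{hyp:gap}. For every $\delta>0$,
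\begin{equation}\label{eq:general}
\dist(\mathcal I_{\mathrm{edge/bulk}},\Z)\leq 8L\Big(\frac{dK_d}{\delta}\Big)^2\max\Big(e^{-\Delta/\delta},\,e^{-\ell\Delta/(2dK_d)}\Big).
\end{equation}
In particular, if $\ell\geq L/64$ and $\delta=\sqrt{128\Delta dK_d/L}$, then
\begin{equation}\label{eq:JTD}
\mathcal I_{\mathrm{edge/bulk}}\in\Z+\gamma\,e^{-\sqrt{\frac{L\Delta}{128dK_d}}}\qquad\text{with }|\gamma|\leq L^3 .
\end{equation}
\end{Theorem}

Statement \eqref{eq:JTD} is \cite[Theorem~1]{JTD}, where $\gamma$ is bounded by an unspecified polynomial in $(K_d,d,L)$. The two indices can be treated together because of the following identity, which is \cite[Proposition~1]{JTD}. We include its short proof.

\begin{prop}\label{prop:BEC}
If $H$ is chiral, then $\Ib=\Ie$ for every $\delta>0$.
\end{prop}

\begin{rk}\textit{Choice of $\delta$:}\label{rk:delta}
The two exponentials in \eqref{eq:general} agree at $\delta=2dK_d/\ell$. For $L$ even and $\ell=L/2$, this choice gives
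\[
\dist(\mathcal I_{\mathrm{edge/bulk}},\Z)\leq\tfrac12L^3\,e^{-L\Delta/(4dK_d)},
\]
which decays exponentially in $L$ instead of $\sqrt L$. Much smaller values of $\delta$ are also allowed: the error is at most $8Le^{-\ell\Delta/(4dK_d)}$ whenever $dK_d\,e^{-\ell\Delta/(8dK_d)}\leq\delta\leq2dK_d/\ell$.
\end{rk}

\paragraph{Sketch of the proof.}
Up to an integer, $\Ie$ is the sum of the eigenvalues of $\theta P\theta$, and these are close to $0$ or $1$ when $[\theta,P]$ is small. We bound $[\theta,P]$ by a sum over the eigenstates $\psi$ of $H$, in which a state of energy $E$ contributes $\delta^{-2}\|[H,\theta]\psi\|^2/\cosh^2(E/\delta)$. If $|E|>\Delta/2$, the denominator is large. If $|E|\leq\Delta/2$, the numerator is small, since $\psi$ is concentrated at the ends and $[H,\theta]$ at the step. These two cases give the two exponentials in \eqref{eq:general}.

\subsection{A solvable example}

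Consider the fully dimerized SSH chain, in which $|x,B\rangle$ is coupled to $|x+1,A\rangle$ with amplitude $\Delta$ and all other couplings vanish. On the open chain, $H^2$ vanishes on $|0,A\rangle$ and $|L-1,B\rangle$, and equals $\Delta^2$ on all other basis vectors. The range of $\theta$ is spanned by $|0,A\rangle$, by $m-1$ further $A$ states and by $m$ states of type $B$. Hence
\[
\Ie=1-\cosh^{-2}(\Delta/\delta),
\]
and the error is asymptotic to $4e^{-2\Delta/\delta}$ as $\delta\to0$. For $\delta$ of order $L^{-1/2}$ it really is of size $e^{-c\sqrt L}$, so the faster rate of Remark~\ref{rk:delta} requires a smaller $\delta$.

\section{Proof of the main theorem}\label{sec:main}

We use repeatedly that odd functions of $H$ anticommute with $C$, that even functions of $H$ commute with $C$, and that $\theta$ commutes with $C$.

\subsection{Proof of Proposition~\ref{prop:BEC}}

Since $SC=-CS$, cyclicity of the trace gives $\Tr(CS\theta S)=-\Tr(CS^2\theta)$. Therefore
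\[
\Ib=-\Tr(CS^2\theta)=\Ie-\Tr(C\theta),
\]
and $\Tr(C\theta)=m-m=0$.\qed

\subsection{Preliminary results}

The first proposition is pure linear algebra and requires neither of the two assumptions.

\begin{prop}\label{prop:matrix}
Let $H$ be chiral, and let $(\psi_j)$ be an orthonormal basis of $\HH_L$ with $H\psi_j=E_j\psi_j$. For every $\delta>0$,
\begin{equation}\label{eq:matrix}
\dist(\Ie,\Z)\leq\frac1{\delta^2}\sum_{j=1}^{2L}\frac{\|[H,\theta]\psi_j\|^2}{\cosh^2(E_j/\delta)} .
\end{equation}
\end{prop}

The second one involves neither chiral symmetry nor $\delta$.

\begin{prop}\label{prop:edge}
Under Assumptions~\ref{hyp:range} and~\ref{hyp:gap}, one has $\|[H,\theta]\|\leq dK_d$. Moreover, if $H\psi=E\psi$ with $\|\psi\|=1$ and $|E|\leq\Delta/2$, then
\[
\|[H,\theta]\psi\|\leq2dK_d\,e^{-\ell\Delta/(4dK_d)} .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:BEC} it is enough to consider $\Ie$. We apply Proposition~\ref{prop:edge} to each of the $2L$ terms of the sum in \eqref{eq:matrix}. If $|E_j|>\Delta/2$, then $\cosh^{-2}(E_j/\delta)\leq4e^{-\Delta/\delta}$, so the term is at most $4(dK_d)^2e^{-\Delta/\delta}$. If $|E_j|\leq\Delta/2$, it is at most $4(dK_d)^2e^{-\ell\Delta/(2dK_d)}$. This proves \eqref{eq:general}.

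Now let $\ell\geq L/64$ and $\delta=\sqrt{128\Delta dK_d/L}$, and set $\tau=\sqrt{L\Delta/(128dK_d)}$. Then
\[
\frac\Delta\delta=\tau,\qquad\frac{dK_d}{\delta}=\frac{L}{128\,\tau},\qquad\frac{\ell\Delta}{2dK_d}=\frac{64\,\ell}{L}\,\tau^2\geq\tau^2 .
\]
If $\tau\geq1$, the right-hand side of \eqref{eq:general} is at most $L^3e^{-\tau}$. If $\tau<1$, we simply have $\dist(\Ie,\Z)\leq\frac12\leq L^3e^{-\tau}$, because $L\geq2$. This proves \eqref{eq:JTD}.\qed

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Proposition~\ref{prop:matrix}}

\paragraph{The projection.}
Let $D=\sinh(H/\delta)$ and $N=1-S^2=\cosh^{-2}(H/\delta)$. Since $D$ anticommutes with $C$, we have $(C+D)^2=1+D^2=N^{-1}$. The Hermitian matrix
\[
R=(C+D)^{-1}=(C+D)N
\]
therefore satisfies $R^2=N$ and $CR+RC=2N$. Let $\Pi=(1-C)/2$ and $P=\Pi+R$. Then
\[
P^2=\Pi+(\Pi R+R\Pi)+R^2=\Pi+(R-N)+N=P,
\]
so $P$ is an orthogonal projection. The matrix $\theta DN$ changes sign under conjugation by $C$, so it has zero trace. It follows that
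\[
\Tr(\theta P)=\Tr(\theta\Pi)+\Tr(\theta CN)=m+\Ie .
\]

\paragraph{Rounding.}
The eigenvalues $p_i$ of $\theta P\theta$ lie in $[0,1]$ and add up to $\Tr(\theta P)$. Each of them is within $\min(p_i,1-p_i)\leq2p_i(1-p_i)$ of an integer. Writing $\|M\|_2^2=\Tr(M^*M)$, we get
\begin{equation}\label{eq:round}
\dist(\Ie,\Z)\leq2\sum_ip_i(1-p_i)=2\Tr(\theta P-\theta P\theta P)=\|[\theta,P]\|_2^2 .
\end{equation}

\paragraph{The commutator.}
Since $\theta$ commutes with $C$, we have $[\theta,P]=[\theta,R]=-R[\theta,D]R$. Set $a_j=E_j/\delta$ and $\theta_{jk}=\langle\psi_j,\theta\psi_k\rangle$. Using $R^2=N$,
\[
\|[\theta,P]\|_2^2=\Tr\big([\theta,D]^*N[\theta,D]N\big)=\sum_{j,k}\Big(\frac{\sinh a_j-\sinh a_k}{\cosh a_j\cosh a_k}\Big)^2|\theta_{jk}|^2 .
\]
The function $\cosh=\sinh'$ is convex, so $|\sinh a-\sinh b|\leq\frac12|a-b|(\cosh a+\cosh b)$. Thus
\[
\Big(\frac{\sinh a-\sinh b}{\cosh a\cosh b}\Big)^2\leq\frac{(a-b)^2}{4}\Big(\frac1{\cosh a}+\frac1{\cosh b}\Big)^2\leq\frac{(a-b)^2}{2}\Big(\frac1{\cosh^2a}+\frac1{\cosh^2b}\Big).
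\]
By the symmetry between $j$ and $k$, and since $\langle\psi_k,[H,\theta]\psi_j\rangle=\delta(a_k-a_j)\theta_{kj}$, we obtain
\[
\|[\theta,P]\|_2^2\leq\sum_j\frac1{\cosh^2a_j}\sum_k(a_k-a_j)^2|\theta_{kj}|^2=\frac1{\delta^2}\sum_j\frac{\|[H,\theta]\psi_j\|^2}{\cosh^2a_j}.
\]
Together with \eqref{eq:round}, this is \eqref{eq:matrix}.\qed

\subsection{Proof of Proposition~\ref{prop:edge}}

\paragraph{The weight.}
Recall the Schur test: if all row sums and all column sums of the numbers $\|M_{x,y}\|$ are at most $c$, then $\|M\|\leq c$. In particular $\Delta\leq\|\Hb\|\leq K_d$, so that
\[
\mu:=\frac{\Delta}{4dK_d}\leq\frac1{4d}.
\]
As $s\leq e^{s/2}$ for all $s\geq0$, this gives $te^{\mu t}\leq de^{t/d}$ for $t\geq0$. Hence, by the Schur test, Assumption~\ref{hyp:range} and $\|\Hb_{x,y}\|=\|\Hb_{y,x}\|$,
\begin{equation}\label{eq:schur}
M_{x,y}=g(x,y)\Hb_{x,y},\quad|g(x,y)|\leq c\,|x-y|\,e^{\mu|x-y|}\quad\Longrightarrow\quad\|M\|\leq c\,dK_d .
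\end{equation}

Let $\rho(x)$ be the distance from $x\in\Z$ to the complement of $\llbracket0,L-1\rrbracket$, and let $w=e^{\mu\rho}$. The function $\rho$ is bounded and $1$-Lipschitz, it vanishes outside the chain, and $\rho(m)\geq\ell$. We claim that
\begin{equation}\label{eq:three}
\|[\Hb,\theta]\|\leq dK_d,\qquad\|[\Hb,w]w^{-1}\|\leq\frac\Delta4,\qquad\|[\Hb,\theta]w^{-1}\|\leq dK_d\,e^{-\mu\ell}.
\end{equation}
All three bounds are instances of \eqref{eq:schur}.
\begin{itemize}
\item In the first, $g=\theta(y)-\theta(x)$ and $c=1$.
\item In the second, $g=1-w(x)/w(y)$. Here $|g|\leq e^{\mu|x-y|}-1\leq\mu|x-y|e^{\mu|x-y|}$, so $c=\mu$.
\item In the third, $g=(\theta(y)-\theta(x))/w(y)$. If $g\neq0$, then $x\neq y$ and $m$ lies between $x$ and $y$, endpoints included. Hence $\rho(y)\geq\ell-|x-y|$, and $c=e^{-\mu\ell}$.
\end{itemize}
Since $[H,\theta]=\iota^*[\Hb,\theta]\iota$, the first bound gives $\|[H,\theta]\|\leq dK_d$.

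\paragraph{The eigenvector.}
Let $\varphi=\iota\psi$. The vector $(\Hb-E)\varphi$ vanishes on the chain, and $w-1$ vanishes outside it. So $(w-1)(\Hb-E)\varphi=0$, that is,
\[
(\Hb-E)(w-1)\varphi=[\Hb,w]\varphi .
\]
By Assumption~\ref{hyp:gap}, $E$ is at distance at least $\Delta/2$ from $\Spec(\Hb)$. With the second bound in \eqref{eq:three}, we get
\[
\frac\Delta2\big(\|w\varphi\|-1\big)\leq\frac\Delta2\|(w-1)\varphi\|\leq\|[\Hb,w]\varphi\|\leq\frac\Delta4\|w\varphi\| ,
\]
and so $\|w\varphi\|\leq2$. The third bound in \eqref{eq:three} now yields
\[
\|[H,\theta]\psi\|\leq\|[\Hb,\theta]w^{-1}\|\,\|w\varphi\|\leq2dK_d\,e^{-\mu\ell},
\]
as claimed.\qed

\begin{rk}\textit{Other boundary conditions and more orbitals:}
Suppose that we add to $H$ two chiral Hermitian matrices of arbitrary norm, one acting on the first $r$ sites and the other on the last $r$ sites, with $r<\ell$. The commutator $[H,\theta]$ is unchanged, and $(\Hb-E)\varphi$ still vanishes on $\llbracket r,L-1-r\rrbracket$. Taking for $\rho$ the distance to the complement of this interval, the same proof gives \eqref{eq:general} with $\ell-r$ in place of $\ell$. If $\mathbb C^2$ is replaced by $\mathbb C^{2n}$, with $n$ states of each chirality, the factor $8L$ in \eqref{eq:general} becomes $8nL$.
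\end{rk}

\end{document}
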